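\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient conditions for uniqueness of adapted solutions\\ to scalar BSDEs with non-Lipschitz generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

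\begin{abstract}
We determine which scalar backward stochastic differential equations (BSDEs) have a unique adapted solution for every terminal value. The generator is the sum of a random Lipschitz function and a function $f(y,z)$ of linear growth, Lipschitz in $z$ and H\"older in $y$ with an arbitrary exponent and polynomially growing constants. Let $\rho(r)$ be the largest increase of $f$ when $y$ increases by at most $r$ in the region $|y|,|z|\le 1/r$. Uniqueness holds for all terminal values in $L^p$, $p>1$, if and only if $\int_0^1\dd r/(r+\rho(r))=\infty$. A second integral test characterizes uniqueness for bounded terminal values. When $f$ depends only on $y$, this test is the local one-sided Osgood condition, which is therefore necessary for each individual generator. In particular, uniqueness fails for the generator $1+\sqrt{|y|}$ with a bounded terminal value, and for the smooth generators $\sin(y^2)$ and $z\sin y$ with terminal values having all moments, although the associated ordinary differential equations are well posed.
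\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Uniqueness \sep Osgood condition \sep Peano-type generator \sep Comparison theorem
\MSC[2020] 60H10
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:1}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\F,\p)$, and write $(\F_t)_{t\in[0,T]}$ for its augmented filtration. This paper deals with uniqueness for the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,\dd s-\int_t^T Z_s\,\dd B_s,\qquad t\in[0,T].
\end{equation}
The data are an $\F_T$-measurable terminal value $\xi$ and a progressively measurable generator $g$. The unknown is a progressively measurable process $(Y,Z)$ with values in $\R\times\R^{1\times d}$. Pardoux and Peng \cite{PP} proved well-posedness for Lipschitz generators and square-integrable data. For existence, continuity and linear growth of $g$ are enough; see Lepeltier and San Mart\'in \cite{LSM} for $\xi\in L^2$ and Fan and Jiang \cite{FJ} for $\xi\in L^p$, $p>1$.

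For uniqueness, the Lipschitz condition in $y$ has been weakened in two directions. The first allows a worse modulus of continuity. It includes Mao's condition \cite{Mao}, the monotonicity condition \cite{BDHPS} and the one-sided Osgood condition \cite{Fan15,Fan16}; see \cite{FHT23} for a survey and \cite{LLF,ZZF} for recent versions with stochastic coefficients. The second allows local conditions. Bahlali \cite{Bah} and Bahlali, Essaky and Hassani \cite{BEH} admit Lipschitz or monotonicity constants of order $\ln N$ on the ball of radius $N$, while Hamad\`ene \cite{Ham} and Kobylanski \cite{Kob} treat bounded terminal values. All of these are sufficient conditions. Jia and Yu \cite{JY} showed that uniqueness is equivalent to continuous dependence on the data, but this does not say which generators have either property.

The usual examples of non-uniqueness, such as $g=\sqrt{|y|}$ with $\xi=0$, come from the ordinary differential equation (ODE) $y'=-g(y)$. Such an ODE can branch only at a zero of $g$, because the variables can be separated elsewhere. The same mechanism governs the trivial solution of a semilinear parabolic equation with a nondecreasing nonlinearity, which is unique exactly when the trivial solution of the ODE is \cite{FW,LRS}. One may therefore hope that a BSDE is uniquely solvable as long as its solutions avoid the zeros of $g$. Fan, Hu and Tang \cite{FHT25} recently proved results of this kind for concave generators of Peano type, such as $\sqrt y$, and positive terminal values. Their work raises two questions. Does the uniqueness given by separation of variables survive without concavity? More generally, which generators give uniqueness for every terminal value?

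We answer both questions for generators $g=f(y,z)+\tilde f(\omega,t,y,z)$, where $\tilde f$ is Lipschitz, and $f$ is Lipschitz in $z$ and H\"older in $y$. Put
\begin{equation}\label{eq:rho}
\rho(r):=\max\big\{f(y',z)-f(y,z):\ 0\le y'-y\le r,\ \ |y|,|y'|,|z|\le 1/r\big\},\qquad r\in(0,1].
\end{equation}
Theorem \ref{thm:main} states that \eqref{eq:bsde} has a unique solution for every $\xi\in L^p$ if and only if
\begin{equation}\label{eq:test}
\int_0^1\frac{\dd r}{r+\rho(r)}=+\infty .
\end{equation}
Theorem \ref{thm:bdd} gives the corresponding test for bounded terminal values. For $f=f(y)$, that test is the one-sided Osgood condition on compact intervals.

The sufficiency of \eqref{eq:test} joins the two lines of work recalled above and is proved by their methods. The main new point is necessity. It holds for \emph{each} generator in the class: whenever the integral converges, we construct a terminal value with several solutions. We know of no earlier converse of this kind. Since $\rho$ does not change when a constant is added to $f$, the zeros of the generator play no role, and the first question has a negative answer. Uniqueness fails for $1+\sqrt{|y|}$. It fails for $\sqrt y+\sqrt{(y-1)^+}$ with a terminal value uniformly close to $1$. In $L^p$ it also fails for the smooth generators $\sin(y^2)$ and $z\sin y$.

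Let us explain the mechanism informally for $g(y)=1+\sqrt{|y|}$. Read \eqref{eq:bsde} forward in time, with $Z$ as a control. We want to steer two solutions that start at different points to the same random value at time $T$. While the lower one is at $0$, their gap $\delta$ shrinks at speed $\sqrt\delta$. A solution of the ODE crosses $0$ at unit speed and gains little from this. A solution of the BSDE can come back. When it has drifted to $-h$, a short burst of large volatility sends it to $0$ with probability $1-h$ and to $-1$ with probability $h$. We arrange that the gap vanishes in the second case. The gap is nearly a martingale during the burst, so in the first case it is multiplied by $1/(1-h)$. Staying at $0$ thus costs only a linear term. The gap obeys $\delta'\approx-\sqrt\delta+\delta$, and a small gap closes in finite time.

For a general $f$, the steep increments occur at places that change with the scale, for particular values of $z$, and only for particular lengths $y'-y$. To exploit them we take the upper process to be the image of the lower one under the flow of a vector field $\psi$. The It\^o correction of this map is proportional to the increment of $\psi'$ across the gap; see \eqref{eq:flow}. We build $-\psi'$ from a truncation of $f$ itself, so that the correction is unfavourable only where the increment of $f$ pays for it. The same identity, with a concave $\psi$, proves sufficiency for bounded terminal values. Viewing $Z$ as a control is familiar from viability theory and stochastic target problems \cite{BQR,ST}. For $\psi(y)=y$ the flow is a dilation, as in the $\theta$-difference method of Briand and Hu \cite{BH} that is used in \cite{FHT25}.

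Section \ref{sec:2} fixes the notation and collects two lemmas. Section \ref{sec:3} states and proves the criterion in $L^p$. Section \ref{sec:4} treats bounded terminal values and returns to Peano-type generators. The appendix shows that the H\"older assumption cannot be replaced by continuity.

\section{Preliminaries}\label{sec:2}

\subsection{Notations and spaces}

For $p>1$, $L^p$ is the space of $p$-integrable $\F_T$-measurable random variables. We write $\scal^p$ for the continuous adapted processes $Y$ with $\sup_t|Y_t|\in L^p$, and $\mcal^p$ for the progressively measurable processes $Z$ with $(\int_0^T|Z_t|^2\dd t)^{1/2}\in L^p$. The first coordinates of $z$ and $B$ are $z^1$ and $B^1$.

In this section $g$ is continuous in $(y,z)$ and $|g|\le\beta(1+|y|+|z|)$. We use the following known facts.
\begin{itemize}
\item For $\xi\in L^p$, BSDE \eqref{eq:bsde} has a solution in $\scal^p\times\mcal^p$ \cite{FJ}.
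\item The inf- and sup-convolutions $\underline g_n\uparrow g$ and $\overline g_n\downarrow g$ are Lipschitz and obey the same growth bound. For $\xi\in L^2$, the corresponding solutions converge in $\scal^2\times\mcal^2$ to solutions $(\underline Y,\underline Z)$ and $(\overline Y,\overline Z)$ of \eqref{eq:bsde} \cite{LSM}.
\item A solution in $\scal^p\times\mcal^p$ lies in $\scal^{\bar p}\times\mcal^{\bar p}$ if $\xi\in L^{\bar p}$, and $Y$ is bounded if $\xi$ is. This follows by comparison with the generators $\pm\beta(1+|y|+|z|)$ and from the estimate of $Z$ by $Y$ in \cite[Lemma 3.1]{BDHPS}.
\end{itemize}

A \emph{supersolution} for $g$ on $[t',t'')$ is a c\`adl\`ag adapted process $X$ such that
$$\dd X_t=-g(t,X_t,Z_t)\,\dd t-\dd V_t+Z_t\,\dd B_t,$$
where $V$ is adapted and nondecreasing, and $Z$ is progressively measurable with paths that are locally square integrable on $[t',t'')$. If $V$ is nonincreasing instead, $X$ is a \emph{subsolution}. A subsolution may jump upwards.

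From a stopping time $\sigma$ and an $\F_\sigma$-measurable initial value, the random ODE $\dd X_t=-g(t,X_t,0)\,\dd t$ has an adapted solution, namely the monotone limit of the solutions for $\underline g_n$. We call it the \emph{free motion}. It is both a subsolution and a supersolution, and
\begin{equation}\label{eq:free}
1+|X_t|\le(1+|X_\sigma|)\,\e^{\beta(t-\sigma)},\qquad t\ge\sigma .
\end{equation}

Finally, let $\psi$ be a positive $C^1$ function on an interval. Its flow $\Phi$ is defined by $\partial_\theta\Phi(\theta,y)=\psi(\Phi(\theta,y))$ and $\Phi(0,y)=y$. If $S'=1/\psi$, then $\Phi(\theta,y)=S^{-1}(S(y)+\theta)$, so $\Phi$ is of class $C^2$. For a $C^1$ function $\theta(\cdot)$, the displacement $w(t,y):=\Phi(\theta(t),y)-y$ satisfies
\begin{equation}\label{eq:flow}
w_t=\theta'\,\psi(y+w),\qquad w_y=\frac{\psi(y+w)-\psi(y)}{\psi(y)},\qquad
w_{yy}=\frac{\psi(y+w)}{\psi(y)^2}\big(\psi'(y+w)-\psi'(y)\big).
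\end{equation}

\subsection{Two lemmas}

The first lemma is a form of the classical comparison theorem. It reduces non-uniqueness to a construction forward in time.

\begin{lem}\label{lem:comp}
Let $Y$ be a supersolution and $\hat Y$ a subsolution for $g$ on $[t',t'')$, with $\sup_t(|Y_t|+|\hat Y_t|)\in L^p$ for some $p>1$.
\begin{itemize}
\item[(i)] If $g$ is Lipschitz and $\limsup_{t\uparrow t''}(\hat Y_t-Y_t)\le0$, then $\hat Y\le Y$.
\item[(ii)] If $t''=T$, both processes converge to $\xi\in L^2$ as $t\uparrow T$, and $Y_{t'}<\hat Y_{t'}$, then $\underline Y_{t'}<\overline Y_{t'}$. In particular, \eqref{eq:bsde} has two different solutions.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $g(t,\hat Y_t,\hat Z_t)-g(t,Y_t,Z_t)=a_t(\hat Y_t-Y_t)+(\hat Z_t-Z_t)b_t$ with $a$ and $b$ bounded. Let $\dd\Gamma_t=\Gamma_t(a_t\dd t+b_t^\top\dd B_t)$ and $\Gamma_{t'}=1$. Then $\Gamma(\hat Y-Y)$ is a local submartingale dominated by an integrable variable, hence a submartingale. Fatou's lemma gives the claim.

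(ii) The process $Y$ is a supersolution for $\underline g_n$, and $\hat Y$ is a subsolution for $\overline g_n$. Applying (i) and letting $n\to\infty$, we get $\underline Y_{t'}\le Y_{t'}<\hat Y_{t'}\le\overline Y_{t'}$.
\end{proof}

The second lemma discretizes the Osgood integral. Throughout the paper,
$$r_j:=\exp(-2^j),\qquad\text{so that}\quad r_{j+1}=r_j^2 .$$

\begin{lem}\label{lem:osg}
Let $k:(0,1]\to[1,\infty)$ be measurable, with $k(r)\le2k(r')$ whenever $r'\le r$.
\begin{itemize}
\item[(i)] The integral $\int_0^1\frac{\dd r}{rk(r)}$ and the series $\sum_j 2^j/k(r_j)$ converge or diverge together.
\item[(ii)] Suppose that they diverge. Let $\varphi:[0,T]\to[0,\infty)$ vanish at $T$, and let $C\ge1$ and $c\in(0,1]$. Suppose that
\begin{equation}\label{eq:gron}
\varphi(u)\le C\big(\varphi(t)+r^c\big)\e^{Ck(r)(t-u)}
\end{equation}
for all $0\le u\le t\le T$ and $r\in(0,1]$ for which the right-hand side is at most $c$. Then $\varphi\equiv0$.
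\end{itemize}
\end{lem}

\begin{proof}
The integral over $[r_{j+1},r_j]$ lies between $2^{j-1}/k(r_{j+1})$ and $2^{j+1}/k(r_j)$, which gives (i).

For (ii), put $\tau_j:=c2^{j-1}/(Ck(r_{j+1}))$, so that $\sum_j\tau_j=\infty$. Take $j_0$ so large that $r_j^c\le c$ and $2Cr_j^{c/2}\le1$ for $j\ge j_0$. For such $j$, if $\varphi(t)\le r_{j+1}^c$ and $0\le t-u\le\tau_j$, then \eqref{eq:gron} with $r=r_{j+1}$ gives $\varphi(u)\le2Cr_j^{3c/2}\le r_j^c$. Choose $n$ with $\tau_{j_0}+\dots+\tau_n\ge T$, and apply this for $j=n,n-1,\dots,j_0$, starting from $t=T$. We obtain $\varphi\le r_{j_0}^c$ on $[0,T]$. Now let $j_0\to\infty$.
\end{proof}

\section{Main result}\label{sec:3}

\subsection{Statement of the main result}

From now on
\begin{equation}\label{eq:g}
g(\omega,t,y,z)=f(y,z)+\tilde f(\omega,t,y,z),
\end{equation}
and we consider the following assumptions.
\begin{itemize}
\item[(A1)] The function $f:\R\times\R^{1\times d}\to\R$ is continuous, has linear growth, and is Lipschitz in $z$ uniformly in $y$.
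\item[(A2)] The function $\tilde f$ is progressively measurable and Lipschitz in $(y,z)$ uniformly in $(\omega,t)$, and $\tilde f(\cdot,\cdot,0,0)$ is bounded.
\item[(A3)] There are $A\ge1$ and $\alpha\in(0,1]$ such that, whenever $|y-y'|\le1$,
$$|f(y,z)-f(y',z)|\le A(1+|y|+|z|)^A\,|y-y'|^\alpha .$$
\end{itemize}
We fix $\beta\ge1$ such that $|f|$ and $|g|$ are at most $\beta(1+|y|+|z|)$, $g$ is $\beta$-Lipschitz in $z$, and $\tilde f$ is $\beta$-Lipschitz in $y$.

\begin{thm}\label{thm:main}
Assume (A1)--(A3), let $p>1$, and define $\rho$ by \eqref{eq:rho}. The following assertions are equivalent.
\begin{itemize}
\item[(i)] For every $\xi\in L^p$, BSDE \eqref{eq:bsde} has exactly one solution in $\scal^p\times\mcal^p$.
\item[(ii)] If $(Y,Z)$ and $(Y',Z')$ are solutions in $\scal^p\times\mcal^p$ with terminal values $\xi\le\xi'$, then $Y\le Y'$.
\item[(iii)] $\displaystyle\int_0^1\frac{\dd r}{r+\rho(r)}=+\infty$.
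\end{itemize}
If (iii) fails, there is a terminal value with finite moments of all orders for which \eqref{eq:bsde} has two different solutions, both lying in $\scal^{\bar p}\times\mcal^{\bar p}$ for every $\bar p>1$.
\end{thm}

\begin{rmk}\label{rmk:main}
\begin{itemize}
\item[(i)] The criterion does not involve $p$, $T$ or $\tilde f$. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) do not use (A3).
\item[(ii)] Condition (iii) holds under the one-sided Osgood condition. It also holds if $f(y',z)-f(y,z)\le C(y'-y+1/N)\ln N$ for $y\le y'$, $|y|,|y'|,|z|\le N$ and all large $N$, which is a condition of the type used in \cite{Bah,BEH}.
\item[(iii)] When the integral converges, the terminal values with several solutions are dense in $L^p$. Indeed, the proof gives $\xi$ and $t'\in(0,T)$ with $\underline Y_{t'}<\overline Y_{t'}$ almost surely. Let $\xi_0$ be bounded and let $E\in\F_{t'}$ have small positive probability. Replacing $\xi$ by $\xi{\bf 1}_E+\xi_0{\bf 1}_{E^c}$ does not change $\underline Y_{t'}$ and $\overline Y_{t'}$ on $E$, since this is true of the Lipschitz approximations. By Jia and Peng \cite{JP}, each of these equations has uncountably many solutions.
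\end{itemize}
\end{rmk}

For smooth generators the test becomes a growth condition on the derivative.

\begin{cor}\label{cor:smooth}
Assume (A1) and (A2), and suppose that $\partial_yf$ and $\partial_y^2f$ are continuous with polynomial growth. Put $\Theta(N):=\max_{|y|,|z|\le N}(\partial_yf)^+$. Then uniqueness holds for every $\xi\in L^p$ if and only if
$$\int_1^\infty\frac{\dd N}{N(1+\Theta(N))}=+\infty .$$
\end{cor}

\begin{proof}
Assumption (A3) holds with $\alpha=1$, and $\rho(r)\le r\Theta(1/r)$. By Taylor's formula there is $m>1$ such that $\rho(r^m)\ge r^m(\Theta(1/r)-1)$ for small $r$. The substitution $r\mapsto r^m$ only multiplies the measure $\dd r/r$ by $m$, so the two integrals diverge together.
\end{proof}

\begin{ex}\label{ex:Lp}
In these examples, uniqueness means assertion (i) of Theorem \ref{thm:main}.
\begin{itemize}
\item[(a)] For $f=c+|y|^\alpha$ with $\alpha\in(0,1)$ we have $\rho(r)=r^\alpha$. Uniqueness fails for every constant $c$.
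\item[(b)] For $f=\sin\big(y\ln^\gamma(\e+y^2)\big)$ with $\gamma>0$, $\Theta(N)$ is of order $\ln^\gamma N$. Uniqueness holds exactly when $\gamma\le1$. It fails for $f=\sin(y^2)$.
\item[(c)] Let $f=b(y)z^1$, with $b$ bounded and H\"older continuous. Uniqueness holds only if $b$ is constant. Indeed, if $b$ is not constant, subdividing an interval gives $c>0$ and, for each small $r$, points with $0<y'-y\le r$ and $|b(y')-b(y)|\ge cr$. Taking $z^1=\pm1/r$, we find $\rho(r)\ge c$.
\end{itemize}
\end{ex}

\subsection{Contraction of a gap}

For a nonnegative function $w(t,y)$ of class $C^{1,2}$, set
$$\lcal w:=w_t+\tfrac12w_{yy}|z|^2+f(y+w,z)-f(y,z),\qquad \ecal w:=\beta w+2\beta|w_y|(1+|y|+|z|).$$
Suppose that $\dd Y_t=-(g(t,Y_t,Z_t)+v_t)\dd t+Z_t\dd B_t$, and put $\hat Y_t:=Y_t+w(t,Y_t)$ and $\hat Z_t:=(1+w_y)Z_t$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\dd\hat Y_t=\big(-g(t,\hat Y_t,\hat Z_t)+\kappa_t\big)\dd t+\hat Z_t\dd B_t,\qquad
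\big|\kappa_t-\lcal w+(1+w_y)v_t\big|\le\ecal w,
\end{equation}
where the functions are evaluated at $(t,Y_t,Z_t)$. Indeed, the expression inside the absolute value equals
$$\big[g(t,\hat Y,\hat Z)-g(t,\hat Y,Z)\big]+\big[\tilde f(t,\hat Y,Z)-\tilde f(t,Y,Z)\big]-w_y\,g(t,Y,Z).$$

A \emph{pair} consists of a continuous supersolution $Y$ and a subsolution $\hat Y$, and its \emph{gap} is $\hat Y-Y$. We construct pairs forward in time. The gap may always be raised by a jump of $\hat Y$. At a stopping time where the gap is zero we may \emph{merge} the pair, which means that both processes follow the free motion from then until $T$.

Let $J=[y_-,y_+]$ have length $L$, and put $\Lambda(y):=\min\{y-y_-,\,y_+-y\}$. Fix $\lambda\in(0,1/4]$ such that $1+|y|\le L/\lambda$ on $J$. For $K,s>0$, a \emph{$(K,s)$-system} in $J$ is a finite family of triples $(a_i,b_i,z_i)$, with $a_i<b_i$ and $z_i\ne0$, that has the following properties.
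\begin{itemize}
\item[(S1)] The intervals $[a_i,b_i]$ have disjoint interiors and lengths at most $\lambda^2L/2$, and $\Lambda\ge\lambda L$ on each of them.
\item[(S2)] Put $h_i(y):=f(y,z_i)-f(a_i,z_i)-K(y-a_i)$. Then $\Delta_i:=h_i(b_i)>0$, and $|h_i(y')-h_i(y)|\le\Delta_i/3$ for all $y,y'\in[a_i,b_i]$ with $|y'-y|\le s$.
\item[(S3)] $\mu:=\sum_i\Delta_i/|z_i|^2\ge12/(\lambda^3L)$.
\end{itemize}
A system records slopes larger than $K$ on finitely many intervals. The next proposition, which is the core of the paper, turns it into contraction at rate $K/4$ for all gaps below the scale $s$.

\begin{pro}\label{pro:contr}
Assume (A1) and (A2). Suppose that $J$ contains a $(K,s)$-system with
$$K>K_0:=2\beta+16\beta\lambda^{-4}+16\beta^2\lambda^{-5}.$$
Let $t'<t''<T$. Let a pair be given up to time $t'$ such that, on the event where it has not merged,
$$Y_{t'}\in J\qquad\text{and}\qquad\hat Y_{t'}-Y_{t'}\le\frac{\lambda^2s}{4L}\Lambda(Y_{t'}).$$
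Then the pair can be continued on $[t',t'']$ in such a way that, until it merges,
\begin{equation}\label{eq:contr}
Y_t\in J\qquad\text{and}\qquad0\le\hat Y_t-Y_t\le\frac{2s}{L}\,\e^{-K(t-t')/4}\Lambda(Y_t).
\end{equation}
On $[t',t'']$, $Y$ is an It\^o process with bounded $Z$, and its drift is bounded in absolute value by $1+\beta(1+|Y|+|Z|)$.
\end{pro}

\begin{proof}
{\bf Step 1.} We construct the vector field. Let $\ell_i:=0$ to the left of $a_i$, $\ell_i:=1$ to the right of $b_i$, and
$$\ell_i(y):=\min\big\{1,\ (3h_i(y)/\Delta_i-1)^+\big\},\qquad y\in[a_i,b_i].$$
By (S2) we have $b_i-a_i>2s$, and the continuous function $\ell_i$ equals $0$ on $(-\infty,a_i+s]$ and $1$ on $[b_i-s,\infty)$. In particular $s\le L/4$. Put $\pi_i:=\Delta_i/(\mu|z_i|^2)$, so that $\sum_i\pi_i=1$, and let $\ell:=\sum_i\pi_i\ell_i$. This function need not be monotone.

Suppose that $0<y'-y\le s$ and $\ell(y')>\ell(y)$. Then $\ell_i(y')>\ell_i(y)$ for some $i$. This forces $y'>a_i+s$ and $y<b_i-s$, so $[y,y']\subset(a_i,b_i)$ and the other functions $\ell_j$ are constant on $[y,y']$. Truncation is nondecreasing and $1$-Lipschitz, so $h_i(y')-h_i(y)\ge\frac{\Delta_i}3(\ell_i(y')-\ell_i(y))$. In other words,
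\begin{equation}\label{eq:key}
f(y',z_i)-f(y,z_i)\ge K(y'-y)+\frac\mu3|z_i|^2\big(\ell(y')-\ell(y)\big).
\end{equation}

Let $c_i:=L^{-1}\int_J\ell_i$, which belongs to $[\lambda,1-\lambda]$, and let $\psi_i(y):=\int_{y_-}^y(c_i-\ell_i(x))\dd x$. This function is $1$-Lipschitz and vanishes at $y_\pm$, so $\psi_i\le\Lambda$. It equals $c_i(y-y_-)$ to the left of $a_i$ and $(1-c_i)(y_+-y)$ to the right of $b_i$. On $[a_i,b_i]$ it is at least $\lambda^2L-(b_i-a_i)\ge\lambda^2L/2$. Hence $\psi_i\ge\lambda^2\Lambda$ on $J$. Define
$$\psi(y):=\sum_i\pi_i\psi_i(y)-\frac{\lambda^2}{2L}(y-y_-)(y_+-y).$$
Then $\psi\in C^1(J)$, and
\begin{equation}\label{eq:psi}
\frac{\lambda^2}2\Lambda\le\psi\le\Lambda,\qquad|\psi'|\le2,\qquad
\psi'(y')-\psi'(y)=\frac{\lambda^2}L(y'-y)-\big(\ell(y')-\ell(y)\big).
\end{equation}

{\bf Step 2.} The flow $\Phi$ of $\psi$ preserves $J$ and fixes its endpoints. On $[t',t'']\times J$ put
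$$\theta(t):=\frac sL\,\e^{-K(t-t')/4},\qquad w(t,y):=\Phi(\theta(t),y)-y .$$
Near $y_\pm$ the function $\psi$ is a polynomial, so $w$ is of class $C^{1,2}$ up to the boundary. Since $|\psi'|\le2$ and $\theta\le1/4$, the values of $\psi$ along a trajectory of duration $\theta$ differ by a factor less than $2$. Therefore
\begin{equation}\label{eq:w}
\frac{\lambda^2\theta}4\Lambda(y)\le\frac\theta2\max\{\psi(y),\psi(y+w)\}\le w\le2\theta\Lambda(y)\le s .
\end{equation}
We claim that
\begin{equation}\label{eq:strict}
\text{for each $(t,y)\in[t',t'']\times J$ there is $z$ such that }\ (\lcal w-\ecal w)(t,y,z)>0 .
\end{equation}

Where $w_{yy}>0$, any large $z$ will do, because the other terms grow at most linearly in $z$. This covers the endpoints: near them, \eqref{eq:flow}, \eqref{eq:psi} and \eqref{eq:w} give $w_{yy}\ge\lambda^2\theta/(4L)$.

Now let $y$ be an interior point with $w_{yy}\le0$. By \eqref{eq:flow} and \eqref{eq:psi},
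$$\ell(y+w)-\ell(y)\ge\lambda^2w/L>0 .$$
Thus \eqref{eq:key} holds with $y'=y+w$ for some $i$, and we take $z=z_i$. Put $\nu:=2/(\lambda^3L)$. Since $y\in[a_i,b_i]$, we have $1/\psi(y)\le\nu$. From \eqref{eq:flow}, \eqref{eq:psi} and \eqref{eq:w} we obtain
$$w_t\ge-\frac K2w,\qquad|w_y|\le2\nu w,\qquad\frac12w_{yy}\ge-\nu\big(\ell(y+w)-\ell(y)\big).$$
By (S3), $\mu/3\ge2\nu$. With $x:=|z_i|/L$, it follows that
$$\lcal w\ge\frac K2w+\nu|z_i|^2\big(\ell(y+w)-\ell(y)\big)\ge w\Big(\frac K2+\frac{2x^2}\lambda\Big),\qquad
\ecal w\le w\Big(\beta+\frac{8\beta}{\lambda^4}+\frac{8\beta x}{\lambda^3}\Big).$$
Since $8\beta x\lambda^{-3}\le2x^2\lambda^{-1}+8\beta^2\lambda^{-5}$, we get $\lcal w-\ecal w\ge(K-K_0)w/2>0$. This proves \eqref{eq:strict}.

{\bf Step 3.} We construct the processes. By \eqref{eq:strict}, continuity and compactness, there are $\eta\in(0,1]$ and a Borel map $\zeta$ from $[t',t'']\times J$ to a finite subset of $\R^{1\times d}$ such that, within $[t',t'']\times J$,
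$$(\lcal w-\ecal w)(u,x,\zeta(t,y))\ge\eta\qquad\text{whenever }|u-t|+|x-y|\le\eta .$$
For each value $z$ of $\zeta$, choose a Lipschitz function $f_z$ with $0\le f_z-f(\cdot,z)\le\eta/(1+\|w_y\|_\infty)$ on $J$. On the event where the pair has not merged, solve
$$\dd Y_t=-\big(f_{Z_t}(Y_t)+\tilde f(t,Y_t,Z_t)\big)\dd t+Z_t\dd B_t$$
as follows. Put $\sigma_0:=t'$. From time $\sigma_n$, keep $Z$ equal to $\zeta(\sigma_n,Y_{\sigma_n})$ until the first time $\sigma_{n+1}$ at which $t-\sigma_n+|Y_t-Y_{\sigma_n}|=\eta$. Stop at $t''$ or when $Y$ reaches $y_\pm$. Each piece is a Lipschitz equation. The coefficients are bounded uniformly in $n$, so the path is uniformly continuous and there are finitely many pieces almost surely.

The process $Y$ is a supersolution, because $v_t:=f_{Z_t}(Y_t)-f(Y_t,Z_t)\ge0$. Put $\hat Y_t:=Y_t+w(t,Y_t)$. By \eqref{eq:w}, this does not lower $\hat Y$ at time $t'$. In \eqref{eq:ito} we have $\kappa_t\ge\eta-|1+w_y|v_t\ge0$, so $\hat Y$ is a subsolution. If $Y$ reaches $y_\pm$, the gap is zero and we merge the pair. Finally, \eqref{eq:contr} follows from \eqref{eq:w}.
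\end{proof}

The H\"older assumption enters only through the following lemma. It allows $s$ to be a fixed power of the scale at which a steep increment is observed.

\begin{lem}\label{lem:holder}
Assume (A3) and put $m:=(A+2)/\alpha$. Let $0<r\le\min\{1/12,\,1/(A3^{A+1})\}$ and $k\ge8$. Suppose that
$$0<b-a\le r,\qquad|a|,|b|,|z|\le1/r,\qquad f(b,z)-f(a,z)\ge(k-2)r .$$
Then $(a,b,z)$ satisfies (S2) with $K=k/2$ and $s=r^m$, and $\Delta\ge kr/4$.
\end{lem}

\begin{proof}
We have $\Delta\ge(k-2)r-kr/2\ge kr/4$. On a subinterval of $[a,b]$ of length at most $r^m$, the function $h$ oscillates by at most $A(3/r)^Ar^{A+2}+kr^2/2\le kr/12$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k(r):=1+\rho(r)/r$. For $r'\le r$, subdivision gives $\rho(r)\le\lceil r/r'\rceil\rho(r')$. Hence $k(r)\le2k(r')$, and Lemma \ref{lem:osg} applies. Solutions exist and $Y$ determines $Z$, so (ii) implies (i). Step 1 proves that (iii) implies (ii). Steps 2--4 prove the last assertion of the theorem, and hence that (i) implies (iii).

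{\bf Step 1.} Assume (iii), and take two solutions as in (ii). Write $g(t,Y_t,Z_t)-g(t,Y_t,Z'_t)=(Z_t-Z'_t)b_t$ with $|b_t|\le\beta$. Let $\Q$ be the Girsanov measure under which $B-\int_0^\cdot b_t\dd t$ is a Brownian motion. Its density has all moments. Put $\Xi:=1+|Y|+|Y'|+|Z'|$ and fix $c>0$ with $1+c<\min\{p,2\}$. By H\"older's inequality, $\E_\Q\int_0^T\Xi_t^{1+c}\dd t<\infty$.

On $\{Y_t>Y'_t\}$, distinguishing the cases $\Xi_t\le1/r$ and $\Xi_t>1/r$, we find
$$g(t,Y_t,Z'_t)-g(t,Y'_t,Z'_t)\le(k(r)+\beta)(Y_t-Y'_t+r)+2\beta r^c\,\Xi_t^{1+c}.$$
Let $\varphi(t):=\E_\Q(Y_t-Y'_t)^+$. The stochastic integral in Tanaka's formula is a $\Q$-martingale, again by H\"older's inequality. Hence, for $u\le t$,
$$\varphi(u)\le\varphi(t)+Cr^c+(k(r)+\beta)\int_u^t(\varphi(x)+r)\,\dd x,$$
with $C$ independent of $r$. Gronwall's inequality yields \eqref{eq:gron}. Since $\varphi(T)=0$, Lemma \ref{lem:osg} gives $Y\le Y'$.

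{\bf Step 2.} Suppose that (iii) fails. We choose the parameters of the construction. By Lemma \ref{lem:osg}, the numbers $K_j:=k(r_j)/2$ satisfy $\sum_j2^j/K_j<\infty$. In particular $K_j\to\infty$. Choose positive integers $n_j\uparrow\infty$ so slowly that $\sum_jn_{j+1}2^j/K_j<\infty$. With $m$ as in Lemma \ref{lem:holder}, put
$$R_j:=r_j^{-4},\qquad s_j:=r_j^m,\qquad q_j:=r_j^{n_j},\qquad\delta_j:=q_jr_js_j,\qquad\tau_j:=\frac4{K_j}\ln\frac1{\delta_{j+1}} .$$
Then $\tau_j=8(n_{j+1}+m+1)2^j/K_j$ is summable. In what follows $j\ge j_0$, with $j_0$ sufficiently large.

Since $\rho(r_j)=(k(r_j)-1)r_j$ and $f$ is continuous, there is a triple $(a,b,z)$ with $z\ne0$ that satisfies the hypotheses of Lemma \ref{lem:holder} for $r=r_j$ and $k=k(r_j)$. For this triple,
$$\Delta/|z|^2\ge r_j^3\ge384/R_j .$$
It is therefore a $(K_j,s_j)$-system in $J_j:=[-R_j,R_j]$, with $\lambda=1/4$. Moreover $K_j>K_0$.

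{\bf Step 3.} The intervals $J_j$ are large, so the pair should use $J_j$ only with small probability. We achieve this by concentrating the gap on a rare event.

Let $t'<t'+h<T$, put $M_j:=2\beta R_j$, and suppose that $M_jh\le1$ and $\e^{\beta h}\le2$. Let $E_j$ be an event of probability $q_j$ determined by $B^1_{t'+h}-B^1_{t'}$. Let $(D,U)$ solve the Lipschitz BSDE
$$D_t=2r_js_j{\bf 1}_{E_j}-\int_t^{t'+h}(M_j+\beta|U_u|)\,\dd u-\int_t^{t'+h}U_u\,\dd B_u,\qquad t\in[t',t'+h].$$
By comparison, $-M_jh\le D\le2r_js_j$, so $|D|\le1$. It\^o's formula for $D^2$ then bounds $\E[\int_{t'}^{t'+h}|U_u|^2\dd u\,|\,\F_{t'}]$ by a constant depending only on $\beta$. Consequently,
$$D_{t'}\ge2\delta_j-M_jh-C_\beta\sqrt h .$$
Fix $h=\tau'_j\le2^{-j}$, independent of $t'$, so small that the preceding restrictions hold and $D_{t'}\ge\delta_j$.

Let $Y$ be the free motion from a value with $|Y_{t'}|\le R_{j-1}$. By \eqref{eq:free}, $1+|Y|\le R_j/2$ on $[t',t'+h]$. Hence
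$$g(t,Y_t+D_t,U_t)\ge g(t,Y_t,0)-M_j-\beta|U_t| ,$$
and $Y+D$ is a subsolution. Thus any pair with $|Y_{t'}|\le R_{j-1}$ and gap at most $\delta_j$ can be continued as $(Y,Y+D)$. At time $t'+\tau'_j$ we have $|Y|\le R_j/2$, and the gap equals $2r_js_j{\bf 1}_{E_j}$. We merge the pair outside $E_j$.

{\bf Step 4.} Put $t_j:=T-\sum_{i\ge j}(\tau'_i+\tau_i)$, and take $j_0$ so large that $t_{j_0}>0$. Start at time $t_{j_0}$ with $Y=0$ and gap $\delta_{j_0}$. We maintain the following property: at time $t_j$, either the pair has merged, or $|Y_{t_j}|\le R_{j-1}$ and the gap is at most $\delta_j$.

Given this property at time $t_j$, apply Step 3 on $[t_j,t_j+\tau'_j]$ to the pair if it has not merged. If it has still not merged afterwards, then $|Y|\le R_j/2$ and its gap is $2r_js_j\le s_j/256$. These bounds imply the hypothesis of Proposition \ref{pro:contr} for $J_j$. Apply the proposition on $[t_j+\tau'_j,t_{j+1}]$. Unless the pair merges, at time $t_{j+1}$ we have $|Y|\le R_j$, and the gap is at most $\e^{-K_j\tau_j/4}=\delta_{j+1}$. This defines a pair on $[t_{j_0},T)$.

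Let $N$ be the first index $j\ge j_0$ for which $E_j$ does not occur. Then $\p(N>j)\le q_j$. Thus $N$ is finite, and the pair merges before $T$ almost surely. Both processes therefore converge to the same variable $\xi$ as $t\uparrow T$. By construction and \eqref{eq:free}, $\sup_t(|Y_t|+|\hat Y_t|)\le CR_{N-1}$, with $C$ depending only on $\beta$ and $T$. For every $\bar p>1$,
$$\E\big[R_{N-1}^{\bar p}\big]\le R_{j_0-1}^{\bar p}+\sum_{j\ge j_0}r_j^{\,n_j-4\bar p}<\infty .$$
So $\xi$ has moments of all orders. Since $Y_{t_{j_0}}<\hat Y_{t_{j_0}}$, Lemma \ref{lem:comp}(ii) gives two different solutions of \eqref{eq:bsde}. They lie in $\scal^{\bar p}\times\mcal^{\bar p}$ for every $\bar p>1$.
\end{proof}

\section{Sharp result for bounded terminal values}\label{sec:4}

With bounded terminal values, the interval $J$ can no longer grow with the scale. Condition (S3) then becomes a real constraint, and more generators enjoy uniqueness. For a compact interval $I$, $\eps>0$ and $r\in(0,1]$, define
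\begin{equation}\label{eq:rhoI}
\rho_{I,\eps}(r):=\inf_\ell\ \max\Big\{f(y',z)-f(y,z)-\big(\ell(y')-\ell(y)\big)|z|^2:\ y,y'\in I,\ 0\le y'-y\le r,\ |z|\le\frac1r\Big\},
\end{equation}
where the infimum is over continuous nondecreasing functions $\ell:I\to[0,\eps]$. The function $\rho_{I,\eps}$ is nonnegative and upper semicontinuous. We need only a local form of (A3).
\begin{itemize}
\item[(A3$'$)] For each compact interval $I$, the inequality in (A3) holds for $y,y'\in I$, with $A$ and $\alpha$ depending on $I$.
\end{itemize}
A solution is called bounded if $Y$ is bounded and $Z\in\mcal^2$.

\begin{thm}\label{thm:bdd}
Assume (A1), (A2) and (A3$'$). The following assertions are equivalent.
\begin{itemize}
\item[(i)] For every bounded $\xi$, BSDE \eqref{eq:bsde} has exactly one bounded solution.
\item[(ii)] If $(Y,Z)$ and $(Y',Z')$ are bounded solutions with terminal values $\xi\le\xi'$, then $Y\le Y'$.
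\item[(iii)] For every compact interval $I$ and every $\eps>0$, \ $\displaystyle\int_0^1\frac{\dd r}{r+\rho_{I,\eps}(r)}=+\infty$.
\end{itemize}
\end{thm}

\begin{proof}
As before, (ii) implies (i). For given $I$ and $\eps$, put $k(r):=1+\rho_{I,\eps}(r)/r$. Subdivision with a fixed $\ell$ shows that $k(r)\le2k(r')$ for $r'\le r$.

{\bf Step 1.} We prove that (iii) implies (ii). Let $Y$ and $Y'$ take values in a compact interval $I_0$. Let $I=[y_-,y_+]$, of length $L$, contain $I_0$ in its interior. Choose $\eps>0$ with $\eps(4+L)(1+L)\le1/2$, and choose $c\in(0,1]$ smaller than the distance from $I_0$ to $\partial I$. The constants $C_i$ below depend only on $\beta$, $I$ and $\eps$.

Given $r\in(0,1]$, pick $\ell$ for which the maximum in \eqref{eq:rhoI} is at most $rk(r)$, and set
$$\psi(y):=1-\int_{y_-}^y\big(4\ell(x)+\eps(x-y_-)\big)\dd x .$$
Then $1/2\le\psi\le1$ and $|\psi'|\le1/2$ on $I$. For $y\in I_0$ and $0<\theta\le c$, the displacement $w$ in \eqref{eq:flow} satisfies
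$$\theta/2\le w\le\theta,\qquad|w_y|\le w,\qquad\tfrac12w_{yy}\le-\big(\ell(y+w)-\ell(y)\big)-\frac\eps4w .$$
If $w\ge r$ and $|z|\le1/r$, subdivision gives
$$f(y+w,z)-f(y,z)\le2k(r)w+\big(\ell(y+w)-\ell(y)\big)|z|^2 .$$
If $|z|>1/r$, the left-hand side is at most $C_0|z|\le C_0r|z|^2$. Put $C_1:=1+8C_0/\eps$. Whenever $w\ge C_1r$, we obtain, for all $z$,
$$\lcal w\le w_t+2k(r)w-\frac\eps8w|z|^2,\qquad\ecal w\le C_2w+\frac\eps{16}w|z|^2 .$$

Let $\varphi(t):=\|(Y_t-Y'_t)^+\|_\infty$ and $C_3:=2(C_2+3)$. Fix $t'<t''\le T$, put
$$\theta(t):=2\big(\varphi(t'')+C_1r\big)\e^{C_3k(r)(t''-t)},\qquad t\in[t',t''],$$
and suppose that $\theta(t')\le c$. Then $w\ge\varphi(t'')+C_1r$ and $w_t\le-C_3k(r)w/2$. Hence
$$\lcal w+\ecal w\le-r\big(1+\eps|z|^2/16\big).$$
By \eqref{eq:ito}, the $I$-valued process $\hat Y_t:=Y'_t+w(t,Y'_t)$ satisfies $\kappa_t\le-\eta(1+|\hat Z_t|^2)$ for some $\eta>0$. Also $\hat Y_{t''}\ge Y_{t''}$.

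The sup-convolutions $\overline f_n$ decrease to $f$ locally uniformly and have a common linear growth bound. For large $n$ we therefore have $f\le\overline f_n\le f+\eta(1+|z|^2)$ on $I\times\R^{1\times d}$. Then $\hat Y$ is a supersolution and $Y$ is a subsolution for the Lipschitz generator $\overline f_n+\tilde f$. Lemma \ref{lem:comp}(i) gives $Y_{t'}\le\hat Y_{t'}$, so $\varphi(t')\le\theta(t')$. This proves \eqref{eq:gron}, and Lemma \ref{lem:osg} yields $\varphi\equiv0$.

{\bf Step 2.} Suppose that the integral in (iii) converges for some $I$ and $\eps$. We find a system at each small scale $r=r_j$. Put $K_j:=k(r_j)/2$. Then $\sum_j2^j/K_j<\infty$, so we may assume $k:=k(r)\ge8$.

Consider finite families of triples $(a_i,b_i,z_i)$ such that the intervals $[a_i,b_i]\subset I$ have disjoint interiors and lengths at most $r$, $0<|z_i|\le1/r$, and $f(b_i,z_i)-f(a_i,z_i)>(k-2)r$. Give such a family the weight
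$$\sum_i\frac{f(b_i,z_i)-f(a_i,z_i)-(k-2)r}{|z_i|^2}.$$
We claim that some family has weight larger than $\eps$.

Suppose not. For $y\in I$, let $\ell_0(y)$ be the supremum of the weights of the families lying in $(-\infty,y]$, the empty family included. Then $\ell_0:I\to[0,\eps]$ is nondecreasing. Adding one triple to a family shows that
$$f(y',z)-f(y,z)-\big(\ell_0(y')-\ell_0(y)\big)|z|^2\le(k-2)r$$
for all $(y,y',z)$ as in \eqref{eq:rhoI}; the case $z=0$ follows by continuity. Replace $\ell_0$ by the continuous nondecreasing function $y\mapsto h^{-1}\int_0^h\ell_0(\min\{y+x,\max I\})\dd x$. Since $f$ is uniformly continuous on compact sets, the inequality persists up to an error that vanishes as $h\to0$. Hence $\rho_{I,\eps}(r)\le(k-2)r=\rho_{I,\eps}(r)-r$, which is absurd. The claim follows.

Fix $R\ge\max\{1,384/\eps\}$ with $I\subset[-R/2,R/2]$, and let $J:=[-R,R]$ and $\lambda:=1/4$. Lemma \ref{lem:holder} uses the H\"older bound only on $[a,b]$, so it applies with the constants that (A3$'$) gives for $I$. Put $s_j:=r_j^m$. The sum $\mu$ in (S3) is at least the weight of the family. Thus, for all large $j$, a family of weight larger than $\eps$ is a $(K_j,s_j)$-system in $J$.

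{\bf Step 3.} We prove that (i) fails. Put $\tau_j:=8m2^j/K_j$ and $t_j:=T-\sum_{i\ge j}\tau_i$, so that $\e^{-K_j\tau_j/4}=s_{j+1}$. Take $j_0$ so large that $t_{j_0}>0$ and that, for $j\ge j_0$, the systems exist, $K_j>K_0$ and $2s_j\le\lambda^2/4$.

Start a pair at time $t_{j_0}$, with $Y$ at the midpoint of $J$ and gap $\lambda^2s_{j_0}/8$. Apply Proposition \ref{pro:contr} successively on the intervals $[t_j,t_{j+1}]$. This is possible because $2s_js_{j+1}\le\lambda^2s_{j+1}/4$, so \eqref{eq:contr} at the end of one interval gives the hypothesis for the next.

The resulting pair on $[t_{j_0},T)$ is bounded, by \eqref{eq:contr} and \eqref{eq:free}. Its gap is at most $s_j$ on $[t_j,t_{j+1})$. The drift of $Y$ is bounded by $C(1+|Z|)$, so It\^o's formula for $Y^2$ gives $\E\int_{t_{j_0}}^T|Z_t|^2\dd t<\infty$. Hence $Y$ and $\hat Y$ converge to the same bounded variable $\xi$ as $t\uparrow T$. Lemma \ref{lem:comp}(ii) gives two different bounded solutions.
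\end{proof}

When $f$ does not depend on $z$, the maximum in \eqref{eq:rhoI} is attained at $z=0$. Then $\rho_{I,\eps}$ is the usual one-sided modulus of continuity,
$$\rho_I(r):=\max\{f(y')-f(y):\ y,y'\in I,\ 0\le y'-y\le r\}.$$
We say that $f$ satisfies the \emph{one-sided Osgood condition on $I$} if $\int_0^1\dd r/(r+\rho_I(r))=\infty$.

\begin{cor}\label{cor:osgood}
\begin{itemize}
\item[(i)] Let $f:\R\to\R$ be locally H\"older continuous with linear growth, and let $\tilde f$ satisfy (A2). Then \eqref{eq:bsde} has a unique bounded solution for every bounded $\xi$ if and only if $f$ satisfies the one-sided Osgood condition on every compact interval. If the condition fails on $I$, a terminal value with several solutions can be chosen with values in any prescribed neighbourhood of $I$.
\item[(ii)] Let $g=f$, where $f:[0,\infty)\to[0,\infty)$ is continuous, has linear growth, and is locally H\"older continuous on $(0,\infty)$. Then \eqref{eq:bsde} has a unique bounded nonnegative solution for every $\xi>0$ with $\xi$ and $1/\xi$ bounded if and only if $f$ satisfies the one-sided Osgood condition on every compact subinterval of $(0,\infty)$.
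\end{itemize}
\end{cor}

\begin{proof}
The equivalence in (i) is Theorem \ref{thm:bdd}. Suppose that the condition fails on $I$. Let $J$ be any compact interval that contains $I$ in its interior, and choose $\lambda$ small accordingly. In place of Step 2, take one interval $[a,b]\subset I$ that attains $\rho_I(r_j)$, together with a vector $z\ne0$ so small that (S3) holds. Step 3 is unchanged. The process $Y$ leaves $J$ only by free motion, during a time at most $T-t_{j_0}$. So $\xi$ is uniformly close to $J$ when $j_0$ is large.

For (ii), extend $f$ by the constant $f(0)$ on $(-\infty,0)$. The construction just described uses H\"older continuity only on $I$, which proves necessity. Conversely, since $f\ge0$, every bounded solution satisfies $Y_t\ge\E[\xi|\F_t]$. It therefore stays in a compact subinterval of $(0,\infty)$, and Step 1 applies with $I\subset(0,\infty)$.
\end{proof}

\begin{rmk}\label{rmk:bdd}
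\begin{itemize}
\item[(i)] A linear function $\ell$ in \eqref{eq:rhoI} corresponds to Kobylanski's condition $\partial_yg\le C_\eps+\eps|z|^2$ \cite{Kob}. That a coefficient of $|z|^2$ may be very irregular in $y$ is known from Bahlali, Eddahbi and Ouknine \cite{BEO}. By Theorem \ref{thm:bdd}, such a correction, chosen separately at each scale, is the only relaxation of the Osgood condition that is available in our class.
\item[(ii)] Both theorems concern uniqueness for a whole class of terminal values, and neither decides uniqueness for one given $\xi$. Corollary \ref{cor:osgood}(ii) gives a necessary condition for uniqueness for all positive terminal values. We do not claim that it is sufficient when ${\rm ess\,inf}\,\xi=0$, the case treated under concavity in \cite{FHT25}.
\end{itemize}
\end{rmk}

\begin{ex}\label{ex:peano}
The function $f(y)=\sqrt y+\sqrt{(y-1)^+}$ is increasing, equals $\sqrt y$ near the origin, and lies between $\sqrt y$ and $2\sqrt y$. By separation of variables, its ODE has a unique solution for each positive terminal value. However, $\rho_I(r)\ge\sqrt r$ for small $r$ on any interval $I$ around $1$. Hence, for each $\eta\in(0,1)$, there is a terminal value with $|\xi-1|\le\eta$ for which the BSDE has several positive bounded solutions. In the main theorem of \cite{FHT25}, a nonnegative term satisfying the monotonicity condition may be added to the concave part. This example shows that the monotonicity requirement cannot be removed, even for terminal values bounded away from zero.
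\end{ex}

\begin{ex}\label{ex:half}
Let $f(y,z)=b(y)z^1$ with $b(y)=\min\{|y|^\alpha,1\}$ and $\alpha\in(0,1]$. Uniqueness in $L^p$ fails for every $\alpha$, by Example \ref{ex:Lp}(c). Uniqueness for all bounded terminal values holds if and only if $\alpha\ge1/2$.

For $\alpha<1/2$, take $I=[0,1]$ and $\eps=1$. The choice $y=0$, $y'=r$, $z=(r^\alpha/2,0,\dots,0)$ gives $\rho_{I,1}(r)\ge r^{2\alpha}/4$, so the integral converges. For $\alpha\ge1/2$ and $0\le y'-y\le r$, we have
$$|b(y')-b(y)|^2\le4\Big|\sqrt{|y'|}-\sqrt{|y|}\Big|^2\le16r\int_y^{y'}\frac{\dd x}{|x|+r}.$$
Choose $\ell$ with total increase $\eps$ on $I$ and with $\ell'(x)$ proportional to $1/(|x|+r)$. Maximizing over $z$ in \eqref{eq:rhoI} gives $\rho_{I,\eps}(r)\le C_I\,\eps^{-1}r\ln(\e/r)$, so the integral diverges.
\end{ex}

\appendix
\section{The role of the H\"older assumption}

We construct a bounded, uniformly continuous generator $g=f(y)$ that fails both integral tests and nevertheless gives uniqueness for every $\xi\in L^p$. Some regularity assumption is therefore needed for necessity in Theorems \ref{thm:main} and \ref{thm:bdd}.

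Let $\chi$ be the piecewise linear function with nodes $0,1,2,3$ such that $\chi=1$ on $(-\infty,0]$, $\chi(1)=0$, $\chi(2)=1$ and $\chi=0$ on $[3,\infty)$. Then $\chi(x+v)-\chi(x)\le v{\bf 1}_{\{v<3\}}$ for $v\ge0$. Define
$$l_1:=\frac16,\qquad S_n:=\sum_{i=1}^n\frac{2^{-i}}{l_i},\qquad l_{n+1}:=l_n\e^{-S_n},\qquad f(y):=\sum_{n\ge1}2^{-n}\chi\Big(\frac{y-2^{-n}}{l_n}\Big).$$
Since $S_n\ge3$, the $n$-th term varies only within $[2^{-n},2^{-n+1}]$. Thus $\rho(r)\ge\rho_{[0,1]}(r)\ge2^{-n}$ for $l_n\le r\le1$. As $\sum_n2^{n+1}l_n<\infty$, both integrals converge.

Now consider increments of exact length, and put $\tilde\rho(\delta):=\sup_y(f(y+\delta)-f(y))$. This function is continuous and nonnegative, and $\tilde\rho(\delta)\le S_n\delta$ for $\delta\ge3l_{n+1}$. Hence
$$\int_{3l_{n+1}}^{3l_n}\frac{\dd\delta}{\delta+\tilde\rho(\delta)}\ge\frac{S_n}{1+S_n}\ge\frac12\qquad\text{for every }n .$$
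Consequently, the solution of $\delta'=-\delta-\tilde\rho(\delta)$ with $\delta(0)=\eta>0$ stays positive on $[0,T]$.

Let $Y$ and $Y'$ be two solutions in $\scal^p$ with the same terminal value. Then $Y'+\delta$ is a supersolution for $f+\delta(T)$. Since $f$ is uniformly continuous, there is a Lipschitz function between $f$ and $f+\delta(T)$. Lemma \ref{lem:comp}(i) gives $Y\le Y'+\eta$. Letting $\eta\to0$ and exchanging the two solutions, we conclude that $Y=Y'$.

\end{document}
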